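# The limiting entropy of degenerating convex $\mathbb{RP}^2$ structures and Hitchin representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a closed surface of genus at least two. We compute the limit of the topological entropy along an arbitrary sequence of convex real projective structures on $S$, and more generally of Hitchin representations into $PSL(n,\mathbb R)$. Up to a subsequence and a change of markings, it is either the entropy of a limit on a subsurface, or an explicit number, at most $1/(n-1)$, determined by the pinched curves. We deduce a form of Mumford compactness that holds in every Hitchin component.

## 1. Introduction

Let $S$ be a closed oriented surface of genus $g\ge2$ with fundamental group $\Gamma$, and let $\mathrm{Hit}_n(S)$ be its Hitchin component for $PSL(n,\mathbb R)$. Each $\rho\in\mathrm{Hit}_n(S)$ gives a closed curve $\gamma$ the length
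$$\ell_\rho(\gamma)=\tfrac12\log(\lambda_1/\lambda_n),$$
where $\lambda_1>\dots>\lambda_n$ are the moduli of the eigenvalues of $\rho(\gamma)$. The *entropy* $h(\rho)$ is the exponential growth rate of the number of closed curves of length at most $T$. When $n=3$, $\mathrm{Hit}_n(S)$ is the space of convex $\mathbb{RP}^2$ structures [Go, CG], $\ell_\rho$ is the Hilbert length, and $h(\rho)$ is the topological entropy of the geodesic flow.

By Crampon [Cr] and Potrie–Sambarino [PS], $h(\rho)\le 2/(n-1)$. For $n=3$, Zhang [Z1] proved that the entropy tends to $0$ along what he calls Goldman sequences, and deduced that every number in $[0,1]$ is its limit along some diverging sequence. This raises the question of what the limit is along an arbitrary sequence.

After passing to a subsequence and changing markings, every sequence $\{\rho_k\}$ *splits* along a possibly empty multicurve $\mathcal C$ (Proposition 3.2). This means that the lengths $\ell_k=\ell_{\rho_k}$ converge to a function $\ell_\infty$ on $\mathcal C$ and on certain components of $S\setminus\mathcal C$, called *convergent*, while all other closed curves become uniformly long. Each convergent component $Y$ has an entropy $h(\ell_\infty,Y)$.

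For $a\in\mathcal C$, put $p_k(a)=\log(1/\ell_k(a))$ if $a$ is *pinched*, meaning that $\ell_k(a)\to0$, and $p_k(a)=0$ otherwise. Consider an essential arc in $S\setminus\mathcal C$ from $a\in\mathcal C$ to $b\in\mathcal C$, possibly with $a=b$. One can go $m$ times around $a$, along the arc, $m'$ times around $b$ in either direction, and back. Let $L_k(a^m,b^{m'})$ be the length of the longer of these two closed curves, and define
$$\kappa=\liminf_{k\to\infty}\ \inf\frac{L_k(a^n,b^n)}{p_k(a)+p_k(b)}\in[0,\infty].\tag{1.1}$$
The infimum is over all such arcs with $a$ or $b$ pinched, so $\kappa=\infty$ if nothing is pinched. Throughout, an empty maximum is $0$.

**Theorem.** *Suppose that $\{\rho_k\}\subset\mathrm{Hit}_n(S)$ splits along $\mathcal C$ and that $h(\rho_k)$ converges. Then*
$$\lim_{k\to\infty}h(\rho_k)=\max\Big\{\max_{Y\text{ convergent}}h(\ell_\infty,Y),\ \frac1{n-1+\kappa}\Big\}.$$

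Theorem 3.3 also gives a version for all filling geodesic currents. That version can be rescaled, so it identifies the rate of decay when the entropy tends to $0$.

Sequences with limit $0$ were studied in [Z1, Z2, Ni]. Martone–Zhang [MZ] bounded the entropy above and below by systolic quantities, and characterized the limit $0$ when the systole is bounded below. Blayac–Hamenstädt–Marty–Monti [BHMM] found the limit for certain graftings of Fuchsian representations, and Lejtreger–Lema [LL] obtained asymptotics for strongly separated families. Related results are known for Kleinian groups [Mc], metric graphs [ACR] and hyperbolic surfaces with boundary [BP].

Our first consequence concerns Mumford's theorem [Mu] that hyperbolic surfaces with systole at least $\epsilon$ form a compact subset of moduli space. It is shown in [Z1] that this fails for convex $\mathbb{RP}^2$ structures. It holds again if the systole is replaced by the *entropy gap*
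$$\Delta(\rho)=h(\rho)-\sup\{h(\ell_\rho,Y):Y\text{ a proper subsurface of }S\}.$$

**Corollary.** *The function $\Delta$ is positive and continuous on $\mathrm{Hit}_n(S)$, and $\{\Delta\ge\epsilon\}/\mathrm{Mod}(S)$ is compact for every $\epsilon>0$.*

The second is a converse to Zhang's theorem. Its threshold is half of the maximal entropy, which is also the critical exponent of a cusp group of a cusped Hitchin representation (compare [BCKM]).

**Corollary.** *Suppose that $h(\rho_k)\to h$, where either $h>1/(n-1)$, or $h>0$ and the systoles are bounded below. Then, up to a subsequence and a change of markings, the lengths converge on a subsurface to a limit of entropy $h$. For $n=3$ the threshold $1/2$ cannot be lowered.*

Finally, Foulon–Kim [FK] conjectured that bulging along a separating curve makes the entropy decrease to the larger of the entropies of the two sides. We confirm the value of the limit, but do not treat monotonicity.

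**Corollary.** *If a convex $\mathbb{RP}^2$ structure is bulged to infinity along a separating simple closed curve, its entropy converges to the larger of the entropies of the two sides.*

The difficulty in the theorem is the upper bound. A geodesic current defines a metric on the hyperbolic plane whose geodesics are the usual ones. We cut each geodesic into visits to the collars of $\mathcal C$ and passages between them. Passages through convergent components are counted using the limit. Passages through the other components have negligible growth, because $S$ can be cut into discs along $4g$ shortest paths. A visit to a collar can twist in a huge number of ways. The Cauchy–Schwarz inequality shares this number between the two neighboring passages, and so reduces the count to one arc at a time. The method is two-dimensional, and we prove nothing about convex projective manifolds of higher dimension.

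Section 2 collects the tools, and Section 3 contains the precise statements and their proofs. A cross ratio computation is deferred to the appendix.

## 2. Preliminaries

### 2.1. Geodesic currents and their metrics

Fix a hyperbolic metric $S=\mathbb H/\Gamma$. The words geodesic, segment, axis and distance refer to this metric unless another is named. Closed geodesics need not be primitive.

A *multicurve* $\mathcal C$ is a possibly empty set of disjoint simple closed geodesics. A *subsurface* is a component $Y$ of some $S\setminus\mathcal C$, and it is *proper* if $\mathcal C\neq\emptyset$. We write $\widetilde Y$ for a component of its preimage and $\Gamma_Y$ for the stabilizer of $\widetilde Y$. Thus $\widetilde Y$ is the interior of the convex hull of the limit set of $\Gamma_Y$. For a function $\ell$ on closed geodesics, put
$$h(\ell,Y)=\limsup_{T\to\infty}\tfrac1T\log\#\{\text{closed geodesics }c\subset Y:\ell(c)\le T\}.$$

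A *geodesic current* $\mu$ is a $\Gamma$-invariant Radon measure on the space of unoriented geodesics of $\mathbb H$. Its length function is $\ell_\mu=i(\mu,\cdot)$, where $i$ is the intersection form [Bo]. It is *filling* if $i(\mu,\nu)>0$ for every current $\nu\ne0$. We write $h(\mu,Y)=h(\ell_\mu,Y)$ and $h(\mu)=h(\mu,S)$.

Call $\mu$ *regular* if it has full support and no atoms. Regular currents are dense [Si]. Since $i$ is continuous and the space of projective currents is compact, $\ell_{\mu'}/\ell_\mu\to1$ uniformly as $\mu'$ tends to a filling current $\mu$. Hence our statements about sequences of filling currents need only be proved for regular ones, and **all currents in the proofs are regular**.

For regular $\mu$, Poincaré recurrence shows that the geodesics through a given point, or asymptotic to a given axis, form a null set. Following [BIPP], define
$$d(x,y)=\mu\{\text{geodesics separating }x\text{ from }y\}.$$
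This is a continuous, proper, $\Gamma$-invariant metric on $\mathbb H$. By full support, $d(x,z)=d(x,y)+d(y,z)$ exactly when $y\in[x,z]$. Also, $\ell_\mu(\gamma)\le d(x,\gamma x)$, with equality on the axis of $\gamma$.

Fix $o\in\mathbb H$ and send $x$ to the indicator function of the geodesics separating $o$ from $x$. This exhibits $d$ as a squared distance in $L^2(\mu)$. By Schoenberg's theorem, $e^{-sd}$ is therefore a positive definite kernel for each $s>0$.

### 2.2. Winding around an axis

Let $a\in\Gamma\setminus\{1\}$ have hyperbolic translation length $l$. Use Fermi coordinates $(t,r)$ about its axis, so that $a(t,r)=(t+l,r)$. We work on the side $r>0$, and allow $r=\infty$ for ideal points. Let $\mathcal A$ be the set of geodesics on this side at positive distance from the axis, and let $\bar\mu$ be the measure induced on $\mathcal A/\langle a\rangle$.

Each $\omega\in\mathcal A$ is a graph $\tanh r=c\cosh(t-t_0)$. The points at height $r$ that $\omega$ separates from the axis form an interval, of $t$-length $J_\omega(r)$. The inequalities $\cosh u\cosh v\le\cosh(u+v)\le e^v\cosh u$ for $u,v\ge0$ give
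$$J_\omega(\infty)\le J_\omega(r)+2\operatorname{arccosh}(\coth r),\tag{2.1}$$
$$J_\omega(r')\ge J_\omega(r)+2\log\frac{\tanh r'}{\tanh r}\quad\text{if }r'\ge r\text{ and }\omega\text{ comes within }r\text{ of the axis}.\tag{2.2}$$
Let $N_x(\omega)$ be the number of integers $j$ such that $\omega$ separates $a^jx$ from the axis. These $j$ are consecutive, and $|N_x(\omega)-J_\omega(r(x))/l|\le1$. Put $\varphi_x(m)=d(x,a^mx)$.

**Lemma 2.1.**

1. *For $m\ge1$, $\ \varphi_x(m)-\varphi_x(m-1)=\ell_\mu(a)+2\bar\mu\{N_x\ge m\}$.*
2. *If $r(x)\ge\eta>0$ and $z=(t(x),\infty)$, then $N_x\le N_z\le N_x+q$ for an integer $q=q(\eta,l)$.*
3. *Given $r_0,\epsilon>0$, the following holds for all $\eta>0$ small enough in terms of $r_0,\epsilon,l$. If $y,y'$ are at height $\eta$, $|t(y)-t(y')|\le l$, and $z\in\mathbb H$ has $r(z)\ge r_0$, then*
$$d(y,y')\le\ell_\mu(a)+\epsilon\, d(y,z).$$
4. *For all $x,y\in\mathbb H$ and $s>0$,*
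$$\Big(\sum_{m\in\mathbb Z}e^{-sd(x,a^my)}\Big)^2\le\sum_{m\in\mathbb Z}e^{-s\varphi_x(m)}\sum_{m\in\mathbb Z}e^{-s\varphi_y(m)}.$$

*Proof.* The geodesics crossing the axis have mass $\ell_\mu(a)$ modulo $\langle a\rangle$, and each meets every curve $r=\text{const}$ once. Almost every one of them has $m$ translates separating $x$ from $a^mx$. Almost every $\omega\in\mathcal A$ has $2\min(m,N_x(\omega))$ such translates. This gives (1). Part (2) follows from (2.1).

For (3), let $M=\bar\mu\{J_\omega(\eta)>0\}$. The same count gives $d(y,y')\le\ell_\mu(a)+2M$. At least $N_z(\omega)-N_y(\omega)$ translates of $\omega$ separate $y$ from $z$, so by (2.2),
$$d(y,z)\ge\Big(\frac2l\log\frac{\tanh r_0}{\tanh\eta}-2\Big)M.$$
The coefficient tends to $\infty$ as $\eta\to0$.

For (4), write $e^{-sd(x,y)}=\langle v_x,v_y\rangle$ in a Hilbert space. Apply Cauchy–Schwarz to $p^{-1/2}\sum_{j=1}^pv_{a^jx}$ and $p^{-1/2}\sum_{j=1}^pv_{a^jy}$, and let $p\to\infty$. ∎

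For $A,B\in\Gamma$ with disjoint axes, define $L(A,B)=\max\{\ell_\mu(AB),\ell_\mu(AB^{-1})\}$.

**Lemma 2.2.** *We have $L(A,B)=\min_x\big(d(x,Ax)+d(x,Bx)\big)$. Moreover, $L(A,B)$ is the length of a product $AB^{\pm1}$ whose closed geodesic has a transverse self-intersection.*

*Proof.* The inequality $\le$ is the triangle inequality. Invert $B$ if necessary so that the fixed points have cyclic order $A^-,B^-,B^+,A^+$. Both $AB$ and $BA$ map the arc $[B^+,A^+]$ into its interior, and their inverses do the same for $[A^-,B^-]$. Since $(AB)^\pm=A\cdot(BA)^\pm$, the points
$$(BA)^-,\ (AB)^-,\ (BA)^+,\ (AB)^+$$
occur in this order. Hence the axes of the conjugate elements $AB$ and $BA$ cross at a point $x$.

The points $B^{-1}x$, $x$, $Ax$ lie on the axis of $AB$. They occur in this order, because that axis projects increasingly to the axes of $A$ and $B$. Thus $\ell_\mu(AB)=d(B^{-1}x,x)+d(x,Ax)$. ∎

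### 2.3. Hitchin representations

We use the following known facts about $\rho\in\mathrm{Hit}_n(S)$.

**(H1)** [La] Each $\rho(\gamma)\ne1$ has a lift to $SL(n,\mathbb R)$ with distinct positive eigenvalues. There is an equivariant flag curve $\xi=(\xi^1,\dots,\xi^{n-1})$ on $\partial\mathbb H$ with the *Frenet property*. Namely, for each multiset $X=\sum n_ix_i$ of at most $n$ points, the sum $\xi(X)=\bigoplus\xi^{n_i}(x_i)$ is direct. It depends continuously on $X$, including when points collide.

**(H2)** [MZ] Let $v_x$ span $\xi^1(x)$ and let $\theta_x$ be a covector with kernel $\xi^{n-1}(x)$. Put
$$\mathrm{Cr}(x,y,z,w)=\frac{\theta_x(v_z)\,\theta_y(v_w)}{\theta_x(v_w)\,\theta_y(v_z)}.$$
Then $\ell_\rho$ is the length function of a regular current $\mu_\rho$, given on cyclically ordered quadruples by
$$\mu_\rho([x,y]\times[z,w])=\tfrac14\log|\mathrm{Cr}(x,y,z,w)\,\mathrm{Cr}(z,w,x,y)|.$$

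**(H3)** A sequence in $\mathrm{Hit}_n(S)$ along which each closed curve has bounded length has a convergent subsequence [Pa]. The map $\rho\mapsto\mu_\rho$ is continuous, since a current is determined by its lengths [Ot].

The following estimate is proved in the appendix.

**Proposition 2.3.** *Let $\mu=\mu_\rho$, $a\in\Gamma\setminus\{1\}$, $m\ge n$ and $m\,\ell_\rho(a)\le E$. Then for every $x\in\mathbb H$,*
$$\varphi_x(m)-\varphi_x(n)\le(n-1)\log m+C(n,E).$$
*If $x$ is at distance at least $\eta>0$ from the axis of $a$, then also*
$$\varphi_x(m)-\varphi_x(n)\ge(n-1)\log m-C(n,E,\eta,l).$$

## 3. Main result and proofs

### 3.1. The main theorem and its consequences

For a sequence of currents $\{\mu_k\}$, we write $\ell_k$, $d_k$ and $L_k$ for the associated quantities.

**Definition 3.1.** A sequence of filling currents *splits along* $\mathcal C$ if the components of $S\setminus\mathcal C$ can be labeled *convergent* or *divergent* so that:

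1. $\ell_k(c)$ has a finite limit $\ell_\infty(c)$ whenever $c$ is a multiple of a curve in $\mathcal C$ or lies in a convergent component;
2. the infimum $\Lambda_k$ of $\ell_k$ over all other closed geodesics tends to $\infty$.

**Proposition 3.2.** *Every sequence of filling currents splits along some multicurve, after passing to a subsequence and applying a mapping class to each term.*

A *$\mathcal C$-pair* is a pair $(a,b)$ of primitive elements of $\Gamma$ whose axes are distinct boundary geodesics of some $\widetilde W$, where $W$ is a component of $S\setminus\mathcal C$. These correspond to the arcs in (1.1). Define
$$\tau(\mu,\mathcal C)=\sup\Big\{\frac{\log(mm')}{L(a^m,b^{m'})}:(a,b)\text{ a }\mathcal C\text{-pair},\ m,m'\ge1\Big\},\qquad \tau(\mu,\emptyset)=0.$$

**Theorem 3.3.** *Let $\{\mu_k\}$ be filling currents that split along $\mathcal C$, with $h(\mu_k)\to h<\infty$. Let $h_\infty$ be the maximum of $h(\ell_\infty,Y)$ over the convergent components $Y$.*

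1. *We have*
$$h=\max\Big\{h_\infty,\ \limsup_k\tau(\mu_k,\mathcal C)\Big\}=\limsup_k\ \max_Wh(\mu_k,W),$$
*where $W$ ranges over all components of $S\setminus\mathcal C$.*
2. *If $\mu_k=\mu_{\rho_k}$ with $\rho_k\in\mathrm{Hit}_n(S)$, then $h=\max\{h_\infty,\,1/(n-1+\kappa)\}$.*

We first derive the corollaries. The first applies to any family of length functions given by filling currents, such as those of maximal representations [MZ] and negatively curved metrics [Ot].

**Corollary 3.4.** *For any sequence of filling currents, one of the following holds up to a subsequence and mapping classes.*

1. *There are $r_k>0$ and a subsurface $Y$ on which $\ell_k/r_k$ converges to a function $\ell_\infty$ of finite positive entropy, and $h(\mu_k)\sim h(\ell_\infty,Y)/r_k$.*
2. *There is a multicurve $\mathcal C$ with $h(\mu_k)\sim\tau(\mu_k,\mathcal C)$.*

*Proof.* Apply Proposition 3.2 and Theorem 3.3(1) to the currents $h(\mu_k)\mu_k$, which have entropy $1$. ∎

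**Corollary 3.5.** *The entropy gap $\Delta$ is positive and continuous on $\mathrm{Hit}_n(S)$, and $\{\Delta\ge\epsilon\}/\mathrm{Mod}(S)$ is compact for each $\epsilon>0$.*

*Proof.* By (H3), $\ell_{\rho'}/\ell_\rho\to1$ uniformly as $\rho'\to\rho$. This gives continuity.

Suppose that $\Delta(\rho_k)\ge\epsilon$. We may assume that the sequence splits along $\mathcal C$ and that $h(\rho_k)$ converges. The second equality in Theorem 3.3(1) forces $\mathcal C=\emptyset$. Since $h\ge\epsilon$, the first forces $S$ to be convergent. Compactness follows from (H3).

For positivity, fix a vector tangent to a filling closed geodesic $c$. It has an open neighborhood $O\subset T^1S$ such that every geodesic tangent to $O$ crosses every simple closed geodesic. Indeed, otherwise a limit of simple closed geodesics would give a complete geodesic not crossed by $c$. Thus the closed geodesics of all proper subsurfaces lie in the compact invariant set of orbits avoiding $O$.

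The lengths $\ell_\rho$ are the periods of a Hölder reparameterization of the geodesic flow [BCLS]. This flow is expansive, and its unique measure of maximal entropy has full support. Hence the closed orbits avoiding $O$ have growth rate strictly less than $h(\rho)$. ∎

**Corollary 3.6.** *Let $\{\rho_k\}\subset\mathrm{Hit}_n(S)$ split along $\mathcal C$, with $h(\rho_k)\to h$.*

1. *$h=0$ if and only if there is no convergent component and $\kappa=\infty$.*
2. *If $h>1/(n-1)$, or if $h>0$ and no curve is pinched, then $h=h(\ell_\infty,Y)$ for a convergent component $Y$.*
3. *For $n=3$, every $h\in(0,1/2)$ occurs for a sequence with no convergent component.*

*Proof.* Parts (1) and (2) follow from Theorem 3.3(2), since $h(\ell_\infty,Y)>0$ by Lemma 3.8 below.

For (3), the answer to the question of Crampon and Marquis in [Z1, §3.1] provides a sequence of entropy $h$ in which the lengths of all curves of a pants decomposition tend to $0$. Apply Proposition 3.2 to it. For large $k$, none of these curves lies in a convergent component $Y$. Otherwise it would cross a fixed curve filling $Y$, which has bounded length, contrary to the collar lemma [LZ]. So they are the curves of $\mathcal C$, and all are pinched. A convergent component would now give $\kappa=0$, hence $h\ge1/2$. ∎

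**Corollary 3.7.** *Let $c$ separate $S$ into $Y_1$ and $Y_2$, and let $\rho_t$ be obtained from $\rho\in\mathrm{Hit}_3(S)$ by bulging along $c$. Then $h(\rho_t)\to\max_ih(\ell_\rho,Y_i)$ as $t\to\pm\infty$.*

*Proof.* Bulging conjugates $\rho|_{\Gamma_{Y_2}}$ by $z_t=\mathrm{diag}(e^{-t},e^{2t},e^{-t})$, written in the ordered eigenbasis of $\rho(c)$. It preserves the lengths of $c$ and of the curves in $Y_1$ and $Y_2$. By Theorem 3.3(2), it suffices to show that the curves crossing $c$ become uniformly long.

Suppose instead that $c_k$ crosses $c$ and has bounded length for $\rho_{t_k}$, where $|t_k|\to\infty$. Together with fixed curves filling $Y_1$ and $Y_2$, it fills $S$. Start the proof of Proposition 3.2 from this union. With (H3), it shows that $\phi_k\cdot\rho_{t_k}$ subconverges for some mapping classes $\phi_k$.

The images under $\phi_k$ of the two fixed curves then range over a finite set. So along a subsequence $\phi_k=\phi T_c^{j_k}$, where $T_c$ is the Dehn twist. By Goldman's parameterization [Go], the gluing parameters $z_{t_k}\rho(c)^{\pm j_k}$ are bounded. The ratio of their first and last entries bounds $j_k$, and hence $t_k$ is bounded, a contradiction. ∎

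### 3.2. Decomposition of the surface

*Proof of Proposition 3.2.* For a graph $G\subset S$, let $\mathcal L(G)$ be the set of closed geodesics that are homotopic into $G$. We build finite unions $G_k$ of closed geodesics, of bounded total $\ell_k$-length. Start from any such sequence, for example $G_k=\emptyset$. If the infimum of $\ell_k$ outside $\mathcal L(G_k)$ does not tend to $\infty$, pass to a subsequence and add to $G_k$ a closed geodesic of bounded length outside $\mathcal L(G_k)$.

This process stops after boundedly many steps. To see this, consider the compact surface filled by $G_k$. Each step lowers its Euler characteristic, or keeps it and lowers the number of boundary circles of the non-annular components, or keeps both and adds a new isotopy class of annulus.

Now let $G_k'\subset G_k$ be a minimal subgraph with $\mathcal L(G_k')=\mathcal L(G_k)$. It has no vertices of valence at most $1$, and its circle components are essential and pairwise non-isotopic. An edge between a complementary disc and a different complementary region could be deleted. So a complementary disc, if there is one, is the only complementary region, and $\chi(G_k')\ge\chi(S)-1$.

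There are therefore finitely many possibilities for $G'_k$ up to homeomorphisms of $S$. After passing to a subsequence and applying mapping classes, the $G_k'$ are isotopic to one graph $G$. Each $c\in\mathcal L(G)$ is represented by a fixed edge path, so $\ell_k(c)$ is bounded. A diagonal subsequence makes all these lengths converge. Take for $\mathcal C$ the geodesics homotopic to the boundary of the surface filled by $G$, and label as convergent the components corresponding to its non-annular components. ∎

### 3.3. Counting in the convergent components

Suppose that $\sup_kh(\mu_k)<\infty$ and that $\ell_k\to\ell_\infty$ on the closed geodesics of a subsurface $Y$.

Every geodesic meeting $\widetilde Y$ has limit points of $\Gamma_Y$ on both sides, so it crosses a lift of a closed geodesic of $Y$. By compactness, all geodesics meeting the convex hull of a compact set $K\subset\widetilde Y$ cross one of finitely many segments on such lifts. Hence the $d_k$-diameter of $K$ is bounded, by some $E(K)$ independent of $k$.

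Choose $o\in\widetilde Y$ on a lift $\omega_0$ of a closed geodesic of $Y$. Passing to a subsequence, we may assume that
$$D(\gamma)=\lim_kd_k(o,\gamma o)$$
exists for all $\gamma\in\Gamma_Y$. Let $\delta$ be the critical exponent of $\sum_{\gamma\in\Gamma_Y}e^{-sD(\gamma)}$. For a compact set $K\subset \widetilde Y$ containing $o$, let $\Gamma_Y(K)$ be the set of $\gamma\in\Gamma_Y$ such that some segment from $K$ to $\gamma K$ lies in $\Gamma_Y\cdot K$.

**Lemma 3.8.**

1. *$D$ is a proper function on $\Gamma_Y$.*
2. *$0<h(\ell_\infty,Y)=\delta\le\liminf_kh(\mu_k,Y)$.*
3. *For $s>\delta$ and every $K$ as above,*
$$\limsup_k\sum_{\gamma\in\Gamma_Y(K)}e^{-sd_k(o,\gamma o)}\le\sum_{\gamma\in\Gamma_Y}e^{-sD(\gamma)}.$$

*Proof.* We begin with a standard ping-pong estimate. Let $I\subset\partial\mathbb H$ be a closed arc. Let $\Sigma\subset\Gamma_Y$ be a finite set on which $D\le R$, such that the arcs $\gamma I$, $\gamma\in\Sigma$, are disjoint and lie in the interior of $I$. Then
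$$\min\{h(\ell_\infty,Y),\ \liminf_kh(\mu_k,Y)\}\ge\frac{\log|\Sigma|}{R}.\tag{3.1}$$
Indeed, the $|\Sigma|^p$ products of $p$ elements of $\Sigma$ are distinct. Their axes meet a fixed compact set and their hyperbolic lengths are $O(p)$. So each closed geodesic is represented $O(p)$ times, and only $O(p)$ multiples of boundary curves occur. In particular, $h(\ell_\infty,Y)>0$.

*Proof of (1).* Suppose that $D(\gamma_i)\le R$ for distinct $\gamma_i$. We may assume that $\gamma_i$ converges to a limit point $\zeta^+$, locally uniformly away from a point $\zeta^-$, and that $\gamma_i^{-1}\zeta^+\to\zeta'$. Choose a closed arc $I$ avoiding $\zeta^-$ and $\zeta'$ whose interior meets the limit set, and $f\in\Gamma_Y$ with $f\zeta^+$ in the interior of $I$. The arcs $f\gamma_iI$ shrink to $f\zeta^+$ and eventually do not contain it. So arbitrarily many of them are disjoint, and (3.1) contradicts $\sup_kh(\mu_k)<\infty$.

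*Proof of (2).* Every closed geodesic in $Y$ meets a fixed compact subset of $Y$. It is therefore represented by some $\gamma$ with $D(\gamma)\le\ell_\infty(\gamma)+C$, and so $h(\ell_\infty,Y)\le\delta$.

Choose a closed ball $K\subset\widetilde Y$ about $o$, and disjoint closed arcs $I^\pm$ around the endpoints of $\omega_0$, such that every geodesic from $I^-$ to $I^+$ meets $K$. Let
$$\Sigma_R=\{\gamma\in\Gamma_Y:D(\gamma)\le R,\ \gamma(\partial\mathbb H\setminus I^-)\subset\operatorname{int}I^+\}.$$
By minimality of the limit set and compactness, all but finitely many $\gamma$ satisfy the inclusion after multiplication on both sides by elements of a fixed finite set. Hence $\limsup_R\frac1R\log|\Sigma_R|=\delta$.

Fix $\zeta^-\in I^-$. If $\gamma\in\Sigma_R$ and $\zeta\in\gamma I^+$, then the geodesic $(\zeta^-,\zeta)$ meets both $K$ and $\gamma K$. Choose points $x\in K$ and $x_\gamma\in\gamma K$ on it. If $x_\gamma$ and $x_{\gamma'}$ are on the same side of $x$ and $|D(\gamma)-D(\gamma')|\le1$, then additivity of $d_k$ along the geodesic gives
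$$D(\gamma^{-1}\gamma')\le1+6E(K).$$
By (1), each $\zeta$ therefore lies in at most $C(R+1)$ of the arcs $\gamma I^+$. So at least $|\Sigma_R|/(C(R+1))$ of these arcs are pairwise disjoint. Apply (3.1) and let $R\to\infty$.

*Proof of (3).* Fix $\epsilon>0$ with $(1-2\epsilon)s>\delta$, and let $R$ be large. For all but finitely many $\gamma\in\Gamma_Y(K)$, we can cut the corresponding segment into $p\ge1$ pieces of hyperbolic length between $R$ and $2R$. Each cut point lies in a translate of $K$. This writes $\gamma=\gamma_1\cdots\gamma_p$ with
$$d_k(o,\gamma o)\ge\sum_i\big(d_k(o,\gamma_io)-4E(K)\big).$$
The $\gamma_i$ lie in a finite set depending only on $R$ and $K$, and move $o$ by a hyperbolic distance of at least $R-2\operatorname{diam}K$. By (1), we can choose $R$ so that $\epsilon D(\gamma_i)>4E(K)$. Then for large $k$, uniformly in $\gamma$,
$$d_k(o,\gamma o)\ge(1-2\epsilon)\sum_iD(\gamma_i)\ge(1-2\epsilon)D(\gamma).$$
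Dominated convergence finishes the proof. ∎

Applied to a constant sequence, part (2) says that $h(\mu,Y)$ is the critical exponent of $\sum_{\gamma\in\Gamma_Y}e^{-sd(x,\gamma x)}$, for any $x\in\mathbb H$.

**Lemma 3.9.** *$\tau(\mu,\mathcal C)\le\max_Wh(\mu,W)$, where $W$ ranges over the components of $S\setminus\mathcal C$.*

*Proof.* Let $(a,b)$ be a $\mathcal C$-pair in $\Gamma_W$, and let $x$ realize the minimum in Lemma 2.2 for $(a^m,b^{m'})$. By Lemma 2.1(1), the $mm'$ elements $a^ib^j$ with $1\le i\le m$ and $1\le j\le m'$ move $x$ by at most $L(a^m,b^{m'})$ in the metric $d$. They freely generate a semigroup, since $a$ and $b$ freely generate a group. ∎

### 3.4. Counting in the divergent components

Now let $\{\mu_k\}$ split along $\mathcal C$, and let $W$ be a divergent component. If the axes of $A,B\in\Gamma_W$ are distinct boundary geodesics of $\widetilde W$, the self-intersecting closed geodesic of Lemma 2.2 lies in $W$. Hence
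$$d_k(x,Ax)+d_k(x,Bx)\ge\Lambda_k\quad\text{for all }x\in\mathbb H.\tag{3.2}$$

**Lemma 3.10.** *For each $\eta>0$ there is $C$ such that the following holds for all large $k$, all $x,x'\in\widetilde W$ and all $T\ge0$. There are at most $C^{1+T/\Lambda_k}$ elements $\gamma$ such that $x$ is joined to $\gamma x'$ by a path in $\widetilde W$ that consists of at most three segments, has $d_k$-length at most $T$, and stays at distance at least $\eta$ from the boundary geodesics of $\widetilde W$.*

*Proof.* Write $d=d_k$.

*Step 1: cutting $S$ along shortest paths.* We use a greedy homology basis, as in [EW]. Fix $o\in\mathbb H$. Choose $\gamma_1,\dots,\gamma_{2g}$ successively, where $\gamma_j$ minimizes $d(o,\gamma o)$ among the elements whose class in $H_1(S;\mathbb Z/2)$ is outside the span of the previous ones.

The $d$-midpoint $y_j$ of $[o,\gamma_jo]$ is no closer to any $\gamma o$ than to $o$. Otherwise $\gamma$ and $\gamma^{-1}\gamma_j$ would both move $o$ less than $\gamma_j$ does, so both would lie in that span, and so would $\gamma_j$. Thus each of the $4g$ segments $\beta=[o,y_j]$ or $[o,\gamma_j^{-1}y_j]$ realizes the $d$-distance between the orbits of its endpoints. Consequently,
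$$d(p,q)\le d(p,\gamma q)\qquad(p,q\in\beta,\ \gamma\in\Gamma).\tag{3.3}$$

Suppose that $\beta=[o,y]$ meets a translate $\gamma\beta'$ of one of these segments at a point $p\ne y$. Then $d(\gamma o,p)=d(o,p)$, so
$$d(\gamma o,p)+d(p,y)=d(o,y)\le d(\gamma o,y).$$
Hence $p\in[\gamma o,y]$, which forces $\gamma o=o$. The $4g$ segments therefore project to a connected graph in $S$ with at most $4g$ edges. This graph carries all of $H_1(S;\mathbb Z/2)$, so its complementary regions are discs.

The closures of the lifts of these discs tile $\mathbb H$, and $\Gamma$ permutes the tiles freely. Each tile, and each translate of a segment $\beta$, meets a number of tiles bounded in terms of $g$. So paths from $x$ meeting at most $q$ translates of the segments can reach at most $C^{1+q}$ points of $\Gamma x'$.

It now suffices to prove the following claim. A segment $\alpha\subset\widetilde W$ of $d$-length at most $\Lambda_k/10$, at distance at least $\eta$ from the boundary, meets boundedly many translates of each $\beta$.

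*Step 2: $\beta$ enters the preimage of $W$ boundedly often.* Let $E$ bound $\ell_k$ on $\mathcal C$. By (3.3), two points of $\beta$ on lifts of the same curve of $\mathcal C$ are at $d$-distance at most $E$. By (3.2), a segment joining two boundary geodesics of $\widetilde W$ has $d$-length at least $\Lambda_k/2-E$. So for large $k$, the subsegments of $\beta$ that cross a lift of $W$ completely begin on lifts of pairwise different curves of $\mathcal C$. Hence $\beta$ meets the preimage of $W$ in at most $3g-1$ pieces.

*Step 3: $\alpha$ meets boundedly many translates of each piece $\beta_0$.* After translating, assume that $\beta_0$ meets $\alpha$ at $p$. If $\gamma q\in\alpha$ with $q\in\beta_0$, then $\gamma\in\Gamma_W$, and (3.3) gives
$$d(p,\gamma p)\le d(p,\gamma q)+d(q,p)\le\Lambda_k/5.$$
By the definition of $\Lambda_k$, the axis of each such $\gamma\ne1$ is a boundary geodesic of $\widetilde W$. By (3.2), it is the same one for all of them. So these $\gamma$ lie in a cyclic group $\langle a\rangle$, where $a$ represents a curve of $\mathcal C$.

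A segment at distance at least $\eta$ from the axis of $a$ projects to an interval of that axis of hyperbolic length at most $C(\eta)$. This applies to $\alpha$. It also applies to the at most two subsegments that make up the part of $\beta_0$ at distance at least $\eta$ from the axis. Hence $a^j\beta_0$ meets $\alpha$ for boundedly many $j$. ∎

### 3.5. Bounding the entropy and proof of (1) of Theorem 3.3

Both parts of Theorem 3.3 rest on the next proposition.

**Proposition 3.11.** *In the setting of Theorem 3.3, let $s>h_\infty$. Suppose that there is an integer $m_0\ge1$ with the following property. For every $\eta>0$ there is $C$ such that, for all large $k$,*
$$mm'\le C\exp\Big(s\big[d_k(y,a^my)+d_k(z,b^{m'}z)+2d_k(y,z)\big]\Big)\tag{3.4}$$
*whenever $(a,b)$ is a $\mathcal C$-pair, $m,m'\ge m_0$, and $y,z$ are at distance at least $\eta$ from the axes of $a,b$ respectively. Then $h\le s$.*

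*Proof.* Pass to a subsequence so that Lemma 3.8 applies to each convergent component. If $\mathcal C=\emptyset$, the claim follows from Lemma 3.8(3) when $S$ is convergent, and from Lemma 3.10 when $S$ is divergent. So assume that $\mathcal C\ne\emptyset$.

Fix $s<s'<\sigma$, and $\epsilon\in(0,1/4)$ with $s(1+m_0\epsilon)\le s'$. We show that $h(\mu_k)\le\sigma(1+4\epsilon)$ for large $k$, which suffices.

Fix $r_0>0$ so that the closed $r_0$-neighborhoods of the lifts of $\mathcal C$ are disjoint. Let $\eta<r_0$ be small enough for Lemma 2.1(3) to apply to each curve of $\mathcal C$. We will decrease $\eta$ at the end, and then take $k$ large. Write $d=d_k$.

*Step 1: collars and anchors.* Each curve of $\mathcal C$ has two sides, which we call *ends*. An end is convergent or divergent according to the component it faces. The *collar* of a lift of $\mathcal C$ is its closed neighborhood of width $r_0$ on a convergent side and of width $\eta$ on a divergent side. Collars are convex and pairwise disjoint.

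For each end $e$, choose a point on a corresponding boundary curve of a collar. Its $\Gamma$-translates are the *anchors of type $e$*. For $y$ on the boundary of a collar, let $\hat y$ be the last anchor at or before $y$ in the boundary orientation.

Suppose that $y$ and $z$ lie in one $\widetilde W$, on the boundaries of different collars, and let $a$ generate the stabilizer of the collar of $y$. Then
$$d(y,\hat y),\ d(y,ay)\le E+\epsilon\,d(y,z),\tag{3.5}$$
with $E$ independent of $\eta$ and $k$. For a divergent end this is Lemma 2.1(3). For a convergent end it is the bound on $d_k$-diameters of compact sets from §3.3.

*Step 2: visits and passages.* Fix $x$ on a lift of $\mathcal C$, and let $\gamma\in\Gamma$ not preserve that lift. Whenever $[x,\gamma x]$ comes within $\eta$ of a lift of $\mathcal C$, call its intersection with the collar of that lift a *visit*. The segments between consecutive visits are the *passages* $[y_1,z_1],\dots,[y_p,z_p]$. Each passage joins two different collars within one $\widetilde W$, and stays at distance at least $\eta$ from its boundary. By (3.5), the chain
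$$x,\ \hat y_1,\ \hat z_1,\ \dots,\ \hat y_p,\ \hat z_p,\ \gamma x$$
has total $d$-length at most $(1+4\epsilon)d(x,\gamma x)+4Ep$.

Let $Q_{ef}$ be the sum of $e^{-\sigma d(u,v)}$ over the $\Gamma$-orbits of pairs $(u,v)$ of anchors of types $(e,f)$ that occur as some $(\hat y_i,\hat z_i)$. Define $V_{fe}$ in the same way using the pairs $(\hat z_i,\hat y_{i+1})$.

The group $\Gamma$ acts simply transitively on the anchors of each type. So a chain of anchors is determined by its first term and the orbits of its consecutive pairs. For fixed $k$, the first and last visits contribute convergent sums over cosets of cyclic groups. Therefore
$$\sum_{\gamma\in\Gamma}e^{-\sigma(1+4\epsilon)d(x,\gamma x)}\le C_k+C_k\sum_{p\ge1}e^{4\sigma Ep}\sum_{e_i,f_i}Q_{e_1f_1}V_{f_1e_2}Q_{e_2f_2}\cdots Q_{e_pf_p}.\tag{3.6}$$

*Step 3: weights of the ends.* Let $u$ be an anchor of type $e$, and let $a$ generate the stabilizer of its collar. Put
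$$w_e^2=\sum_{m\in\mathbb Z}e^{-s'd(u,a^mu)}\ge1,\qquad M_e=\sup_{m\ge m_0}m\,e^{-sd(u,a^mu)}.$$
For $m\ge m_0$ we have $e^{-sd(u,a^mu)}\le\min(1,M_e/m)$. Hence
$$w_e^2\le2m_0+\frac{2s'}{s'-s}M_e.$$
Let $v$ be an anchor of type $f$ on another collar, in the same $\widetilde W$ as $u$. By (3.4), $M_eM_f\le Ce^{2sd(u,v)}$. By (3.5), both $M_e$ and $M_f$ are at least $e^{-sm_0(E+\epsilon d(u,v))}$. Together these give
$$w_ew_f\le C'e^{s(1+m_0\epsilon)d(u,v)}\le C'e^{s'd(u,v)}.\tag{3.7}$$

The constant $C'$ may depend on $\eta$ if $W$ is divergent. If $W$ is convergent it does not, because the anchors are then at distance $r_0$ from the axes. Taking a fixed pair $(u,v)$ shows that for convergent $e$ and large $k$, the weight $w_e$ is bounded independently of $\eta$ and $k$.

Put $\hat Q_{ef}=w_ew_fQ_{ef}$ and $\hat V_{fe}=V_{fe}/(w_fw_e)$. Replacing $Q,V$ by $\hat Q,\hat V$ multiplies each product in (3.6) by $w_{e_1}w_{f_p}\ge1$.

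*Step 4: passages.* Let $e,f$ be ends of a convergent component $Y$. After translation, a passage runs from $K_1$ to $\gamma K_1$, where $K_1\subset\widetilde Y$ is a compact set independent of $\eta$. We may arrange that its anchors are $u_e$ and $\gamma u_f$, for fixed anchors $u_e,u_f\in K_1$. Then $\gamma\in\Gamma_Y(K)$ for a compact set $K$ depending on $\eta$. The bound in Lemma 3.8(3) does not depend on $K$. Thus there is $C_1\ge1$, independent of $\eta$, such that
$$\hat Q_{ef}\le C_1\quad\text{for large }k.\tag{3.8}$$

Now let $e,f$ be ends of a divergent component, and let $(u,v)=(\hat y,\hat z)$ come from a passage $[y,z]$. By (3.2) and (3.5), $d(u,v)\ge\Lambda_k/5$ for large $k$. By (3.5), the path through $u,y,z,v$ has $d$-length at most $3d(u,v)+8E$. It stays at a distance from the boundary that is bounded below in terms of $\eta$. By Lemma 3.10, at most $C(\eta)^{1+T/\Lambda_k}$ orbits of such pairs have $d(u,v)\le T$. With (3.7), we obtain for fixed $\eta$
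$$\hat Q_{ef}\le C'\sum_{(u,v)}e^{-(\sigma-s')d(u,v)}\longrightarrow0\quad\text{as }k\to\infty.\tag{3.9}$$

*Step 5: visits.* Let $R_{fe}$ be the least $d(u,v)$ occurring in $V_{fe}$. By Lemma 2.1(4),
$$\hat V_{fe}\le e^{-(\sigma-s')R_{fe}}\le1.\tag{3.10}$$
We claim that if $e$ and $f$ are both convergent, then $R_{fe}$ is as large as we like once $\eta$ is small and $k$ is large.

If $e=f$, the visit enters and leaves at height $r_0$ on one side, and comes within $\eta$ of the axis. By (2.2), $v=a^mu$ with $|m|\ge m(\eta)$, where $m(\eta)\to\infty$ as $\eta\to0$. By Lemma 2.1(1), $d(u,v)\ge d_k(u,a^{m(\eta)}u)$. The claim follows from Lemma 3.8(1).

If $e\ne f$, fix anchors $u_0,v_0$ of types $f,e$ on the two sides of one collar, with stabilizer $\langle a\rangle$. Fix $A,B\notin\langle a\rangle$ that stabilize the lifted components containing $u_0,v_0$ respectively. In the tree dual to the lifts of $\mathcal C$, the elements $A$ and $a^mBa^{-m}$ fix adjacent vertices but not the edge between them. So the axis of their product crosses a lift of $\mathcal C$, and for every $m$,
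$$\Lambda_k\le d(u_0,Au_0)+d(v_0,Bv_0)+2d(u_0,a^mv_0).$$
The first two terms are bounded, so $R_{fe}\to\infty$.

*Step 6: summation.* Let $\theta\in(0,1)$, and take $\eta$ small and then $k$ large. Consider a nonzero product in (3.6). For each $i<p$, one of the three factors
$$\hat Q_{e_if_i},\quad \hat V_{f_ie_{i+1}},\quad \hat Q_{e_{i+1}f_{i+1}}$$
is at most $\theta$. This follows from (3.9) if $f_i$ or $e_{i+1}$ is divergent, and from Step 5 otherwise. So at least $(p-1)/2$ factors are at most $\theta$, and the others are controlled by (3.8)–(3.10).

There are at most $6g-6$ ends. The $p$-th term of the series in (3.6) is therefore at most
$$\big((6g-6)^2e^{4\sigma E}C_1\big)^p\,\theta^{(p-1)/2}.$$
The quantity in parentheses does not depend on $\eta$ or $\theta$. For small $\theta$ the series converges, so $h(\mu_k)\le\sigma(1+4\epsilon)$. ∎

*Proof of (1) of Theorem 3.3.* Put $s_0=\max\{h_\infty,\limsup_k\tau(\mu_k,\mathcal C)\}$. Lemmas 3.8(2) and 3.9 give
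$$s_0\le\limsup_k\max_Wh(\mu_k,W)\le h.$$
The bracket in (3.4) is at least $L_k(a^m,b^{m'})$. So for every $s>s_0$, (3.4) holds with $m_0=C=1$. Proposition 3.11 gives $h\le s_0$. ∎

### 3.6. Pinched curves and proof of (2) of Theorem 3.3

For $a$ representing a curve of $\mathcal C$, put $m_a=\max\{n,\lceil1/\ell_k(a)\rceil\}$. Then $m_a\ell_k(a)$ is at least $1$ and is bounded above, and $\log m_a=p_k(a)+O(1)$. For a $\mathcal C$-pair $(a,b)$, write $P=p_k(a)+p_k(b)$.

*The lower bound.* We already know that $h\ge h_\infty$. Apply the first inequality of Proposition 2.3 at the point realizing $L_k(a^n,b^n)$ in Lemma 2.2. This gives
$$L_k(a^{m_a},b^{m_b})\le L_k(a^n,b^n)+(n-1)P+O(1).$$
By Lemma 3.9,
$$h(\rho_k)\ge\frac{P-O(1)}{L_k(a^n,b^n)+(n-1)P+O(1)}.$$
If $a$ or $b$ is pinched, then $P\to\infty$. Choosing pairs that approach the lower limit in (1.1) gives $h\ge1/(n-1+\kappa)$.

*The upper bound.* Let $s>\max\{h_\infty,1/(n-1+\kappa)\}$. We verify (3.4) with $m_0=n$. For $m>m_a$, Lemma 2.1(1) gives
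$$d_k(y,a^my)\ge d_k(y,a^{m_a}y)+\frac m{m_a}-1.$$
The function $te^{-s(t-1)}$ is bounded for $t\ge1$, so it suffices to treat $m\le m_a$ and, likewise, $m'\le m_b$.

In this range, $U=\log(mm')$ is at most $P+O(1)$. By the second inequality of Proposition 2.3, the bracket in (3.4) is at least
$$L_k(a^n,b^n)+(n-1)U-C(\eta).$$
So it suffices to show that $\kappa'U\le L_k(a^n,b^n)+O(1)$, where $\kappa'=1/s-(n-1)<\kappa$. This is clear if $\kappa'\le0$. Otherwise, (1.1) gives $\kappa'P\le L_k(a^n,b^n)$ for all $\mathcal C$-pairs once $k$ is large, and the inequality follows. Proposition 3.11 now gives $h\le s$. ∎

## Appendix A. Proof of Proposition 2.3

Let $A\in SL(n,\mathbb R)$ be the lift of $\rho(a)$ with eigenvalues $\lambda_1>\dots>\lambda_n>0$. Fix $z\in\partial\mathbb H\setminus\{a^\pm\}$ and put
$$z_j=a^jz,\qquad F(m)=|\theta_z(A^mv_z)|,\qquad \Phi(m)=\tfrac12\log\big(F(m)F(-m)\big).$$

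**Lemma A.1.** *There are $\Phi_0\in\mathbb R$, depending on $\rho,a,z$, and $C_n$, depending only on $n$, such that for all $m\ge n$,*
$$-C_n\le\Phi(m)-\Phi_0-(n-1)\log m\le m\,\ell_\rho(a)+C_n.$$

*Proof.* The argument is a form of de Boor's knot insertion for splines. Let $J$ be the arc $[z_{2-n},z_{n-2}]$ containing $z$. For a multiset $X$ of $n-1$ points of $J$, let $\theta_X$ be the covector with kernel $\xi(X)$, normalized by $\theta_X(v_{a^+})=1$. Lift $\xi^1$ continuously to nonzero vectors over the arc $\partial\mathbb H\setminus J$, taking the value $v_{a^+}$ at $a^+$. By (H1), every $\theta_X$ is positive on this lift.

Let $X'$ be a multiset of $n-2$ points of $J$. By (H1), $t\mapsto\theta_{X'+t}$ is a continuous injection of $J$ into an affine line, so it is monotone. Hence $\theta_{X'+t}$ is a convex combination of $\theta_{X'+t'}$ and $\theta_{X'+t''}$ whenever $t$ lies between $t'$ and $t''$.

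Start with $X=(n-1)z$. Repeatedly replace one copy of $z$ by the next unused point $z_j$, either on the left or on the right. This expresses $\theta_{(n-1)z}$ as a convex combination of the $\theta_{X_i}$, where
$$X_i=z_i+z_{i+1}+\dots+z_{i+n-2},\qquad 2-n\le i\le0.$$
For $m\ge n$, the point $z_m$ lies outside $J$. So the numbers $\theta_{X_i}(A^mv_z)$ all have the same sign.

By Jacobi's bialternant formula, $\theta_{X_i}(A^mv_z)$ is a constant multiple of $P_{m-i-n+1}(\lambda_1,\dots,\lambda_n)$, where $P_q$ is the complete homogeneous symmetric polynomial of degree $q$. Thus
$$F(m)=\sum_{j=1}^{n-1}c_j\,P_{m-j}(\lambda_1,\dots,\lambda_n),$$
where the $c_j\ge0$ are independent of $m$ and not all zero. Since $\prod\lambda_i=1$, the inequality of arithmetic and geometric means gives
$$\binom{q+n-1}{n-1}\le P_q(\lambda_1,\dots,\lambda_n)\le\lambda_1^q\binom{q+n-1}{n-1}.$$
Hence $\log F(m)-\log\sum c_j-(n-1)\log m$ lies between $-C_n$ and $m\log\lambda_1+C_n$. Apply the same argument to $a^{-1}$ and take the average. ∎

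*Proof of Proposition 2.3.* The first inequality is immediate if $x$ is on the axis of $a$. Otherwise, let $z$ be the endpoint of the ray through $x$ perpendicular to the axis.

For $j\ge2$, the box $[z_0,z_1]\times[z_j,a^+]$ is a fundamental domain for $\langle a\rangle$ acting on $\{N_z\ge j\}$, up to a null set. By equivariance,
$$|\mathrm{Cr}(z_0,z_1,z_j,a^+)|=\frac{F(j)}{\lambda_1F(j-1)},\qquad|\mathrm{Cr}(z_j,a^+,z_0,z_1)|=\frac{\lambda_nF(-j)}{F(1-j)}.$$
So (H2) gives
$$\ell_\rho(a)+2\bar\mu\{N_z\ge j\}=\Phi(j)-\Phi(j-1).$$
Now sum Lemma 2.1(1) over $n<j\le m$, and use $N_x\le N_z\le N_x+q$ from Lemma 2.1(2). We obtain
$$\Phi(m+q)-\Phi(n+q)\le\varphi_x(m)-\varphi_x(n)\le\Phi(m)-\Phi(n).$$
Both inequalities of the proposition follow from Lemma A.1. ∎
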